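# Eigenvalues of products of Ginibre matrices without a Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Burda found the joint eigenvalue density of a product of independent complex Ginibre matrices, and its scaling limits at the origin, in the bulk and at the edge. We give a short proof that uses no Schur decomposition and no change of variables on matrix space. It does not assume the case of a single matrix. Two Gaussian integrals show that the Gram matrix of the Schur polynomials in the eigenvalues is triangular. Being Hermitian, it is diagonal, and this identifies the law. The bulk and edge limits then follow together from Laplace's method and Stirling's formula.

## 1. The theorems

A standard complex Gaussian has density $\pi^{-1}e^{-|x|^2}$. A Ginibre matrix is an $N\times N$ matrix of independent standard complex Gaussians. Fix $n\ge1$, let $X_1,\dots,X_n$ be independent Ginibre matrices, and put
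$$P=X_1X_2\cdots X_n .$$

Let $\pi^{-n}w$ be the density of a product of $n$ independent standard complex Gaussians. Then $w$ is radial and
$$h_k:=\int_{\mathbb C}|z|^{2k}w(z)\,d^2z=(\pi\,k!)^n .$$
As a function of $|z|^2$, $\pi^{1-n}w$ is the density of a product of $n$ independent exponential variables, so its Mellin transform is $\Gamma(s)^n$. In Meijer's notation, $w(z)=\pi^{n-1}G^{n,0}_{0,n}(0,\dots,0\mid |z|^2)$. Write $\Delta(z)=\prod_{i<j}(z_i-z_j)$.

**Theorem 1 (Akemann–Burda [2]).** *For all $n,N\ge1$, the eigenvalues of $P$, listed in uniformly random order, have density*
$$p(z_1,\dots,z_N)=\frac{|\Delta(z)|^2}{N!\,h_0\cdots h_{N-1}}\prod_{i=1}^N w(z_i).$$
*Their correlation functions are $R_k(z_1,\dots,z_k)=\det[K_N(z_i,z_j)]_{i,j\le k}$, where*
$$K_N(z,z')=\sqrt{w(z)w(z')}\,\sum_{m=0}^{N-1}\frac{(z\overline{z'})^m}{(\pi\, m!)^n}.$$

For the limits, unfold by $z=(\xi/\sqrt n)^n$. The unfolded kernel and the Ginibre kernel are
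$$\widehat K_N(\xi,\eta)=n^{2-n}|\xi\eta|^{n-1}K_N\big((\xi/\sqrt n)^n,(\eta/\sqrt n)^n\big),\qquad 
\mathcal K(\xi,\eta)=\frac1\pi e^{\xi\bar\eta-|\xi|^2/2-|\eta|^2/2}.$$

**Theorem 2 (scaling limits; cf. [2, 9]).** *Fix $n$.*

**(a) Origin.** *As $N\to\infty$, locally uniformly in $z,z'\neq0$,*
$$K_N(z,z')\to\pi^{-n}\sqrt{w(z)w(z')}\;{}_0F_{n-1}(-;1,\dots,1;z\overline{z'}).$$

**(b) Away from the origin.** *If $|\xi|\to\infty$ with $\xi-\eta$ bounded, then uniformly in $N$,*
$$\widehat K_N(\xi,\eta)=\mathcal K(\xi,\eta)\cdot\frac12\operatorname{erfc}\Big(\frac{\xi\bar\eta-nN}{\sqrt{2|\xi\eta|}}\Big)+o(1).$$

**(c) Bulk.** *If $|\xi|$, $|\eta|$ and $\sqrt{nN}-\max(|\xi|,|\eta|)$ tend to $+\infty$, and $|\arg(\xi\bar\eta)|\le\pi/n$, then $\widehat K_N(\xi,\eta)-\mathcal K(\xi,\eta)\to0$.*

**(d) Edge.** *If $\xi_j=e^{i\phi}(\sqrt{nN}+u_j)$ and $N\to\infty$, then locally uniformly in $u_1,\dots,u_k\in\mathbb C$,*
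$$\det[\widehat K_N(\xi_i,\xi_j)]\to\det\Big[\mathcal K(u_i,u_j)\cdot\frac12\operatorname{erfc}\Big(\frac{u_i+\bar u_j}{\sqrt2}\Big)\Big].$$

**(e) Density.** *As $|z|\to\infty$, uniformly in $N$,*
$$R_1(z)=\frac{|z|^{2/n-2}}{n\pi}\Big[\frac12\operatorname{erfc}\Big(\frac{\sqrt n\,(|z|^{2/n}-N)}{\sqrt2\,|z|^{1/n}}\Big)+o(1)\Big].$$
*In particular, for $|\zeta|\ne0,1$ and real $x$, as $N\to\infty$,*
$$N^{n-1}R_1(N^{n/2}\zeta)\to\frac{|\zeta|^{2/n-2}}{n\pi}\mathbf 1_{|\zeta|<1},$$
$$nN^{n-1}R_1\big(N^{n/2}(1+x\sqrt{n/N})e^{i\phi}\big)\to\frac{1}{2\pi}\operatorname{erfc}(\sqrt2\,x).$$

These statements cover the main results listed in [2, §2]. The bulk kernel displayed there has a misprint in the coefficient of $\xi\bar\eta$, and an extra phase that cancels in determinants. The condition on the argument in (c) selects nearest $n$-th roots. Such a choice is necessary, since $\widehat K_N$ is unchanged under $\eta\mapsto e^{2\pi i/n}\eta$.

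## 2. Earlier proofs and what is new

Theorem 1 is due to Ginibre [5] for $n=1$ and to Osborn [12] for $n=2$. I know of two routes to the general case.

1. **Simultaneous triangularisation.** One writes $X_j=U_jT_jU_{j+1}^*$ and computes the Jacobian of this generalised Schur decomposition. This is the proof in [2], in Adhikari–Reddy–Reddy–Saha [1], and in the streamlined accounts [3, 6]. A complete version needs the existence of the decomposition, its almost sure uniqueness up to order and phases, the invariant measure on $U(N)/U(1)^N$, and the Jacobian.

2. **Harmonic analysis.** Kieburg and Kösters [7, 8] treat a much larger class of ensembles. They use the Jacobian of the ordinary Schur decomposition, the spherical transform on $GL_N(\mathbb C)$, and the Gelfand–Naimark formula.

The bulk and edge limits were derived in [2] by saddle point approximations. Liu and Wang [9] proved them rigorously, including all edge correlations, by developing a saddle point method for multivariate principal value integrals.

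**What is new is the proof.** For Theorem 1 we need only Gram–Schmidt, Stone–Weierstrass and the three elementary identities of §3. No eigenvalue density is assumed, and no manifold, Haar measure or representation theory appears. There are two main points.

- Identity (6) gives all mixed moments of the eigenvalues, and only its leading term has to be computed.
- Moments alone do not suffice: for $n\ge3$ the moment problem is indeterminate even when $N=1$ [13]. Dividing by one independent scalar removes this obstacle.

For Theorem 2, a single $L^1$ limit for Poisson weights replaces the singular contour integrals and treats the bulk and the edge at once.

Several ingredients are borrowed. Step 1 below is Bartlett's decomposition, iterated as in the study of Lyapunov exponents [11]. The independence of the Gram–Schmidt lengths also appears in [8, Cor. 5.4]. The moment values in Step 2 can alternatively be deduced from Forrester and Rains [4], who use unitary group integrals and a Selberg-type integral. Combining triangularity with self-adjointness is a familiar device in symmetric function theory [10, Ch. VI]. None of these results is assumed below.

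## 3. Three classical identities

The letters $\lambda,\mu,\nu$ denote integer vectors with $\lambda_1\ge\dots\ge\lambda_N\ge0$. Put $\delta=(N-1,\dots,1,0)$ and $x^\lambda=\prod_i x_i^{\lambda_i}$. Exponent vectors are ordered lexicographically, and "leading term" refers to this order.

The Schur polynomial
$$s_\lambda(x)=\det\big[x_i^{\lambda_j+\delta_j}\big]\big/\Delta(x)$$
is symmetric, has real coefficients, is homogeneous of degree $|\lambda|=\sum\lambda_i$, and has leading term $x^\lambda$. The same holds for
$$\varepsilon_\lambda=e_1^{\lambda_1-\lambda_2}e_2^{\lambda_2-\lambda_3}\cdots e_N^{\lambda_N},$$
where $e_k$ is the $k$-th elementary symmetric polynomial. So both families are bases of the symmetric polynomials, and $s_\lambda-\varepsilon_\lambda$ is a linear combination of the $\varepsilon_\nu$ with $\nu<\lambda$.

For a symmetric polynomial $f$ and a matrix $A$, let $f(A)$ be the value of $f$ at the eigenvalues of $A$. Since $e_k(A)$ is the sum of the principal $k\times k$ minors, $f(A)$ is a polynomial in the entries of $A$. Also $f(AB)=f(BA)$.

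Let $g$ be a standard complex Gaussian vector and $X$ a Ginibre matrix. Let $\Phi$ be a polynomial in the entries of a matrix, not involving their conjugates. Then
$$\sum_\mu s_\mu(x)s_\mu(y)=\prod_{i,j}(1-x_iy_j)^{-1}\qquad(|x_iy_j|<1),\tag{1}$$
$$\mathbb E\,e^{g^*Ag}=\det(I-A)^{-1}\qquad(\|A\|<1),\tag{2}$$
$$\mathbb E\big[\Phi(X)\,e^{\operatorname{tr}(X^*Z)}\big]=\Phi(Z).\tag{3}$$

Identity (1) is Cauchy's determinant $\det[(1-x_iy_j)^{-1}]=\Delta(x)\Delta(y)\prod_{i,j}(1-x_iy_j)^{-1}$, expanded by Cauchy–Binet [10, I.4]. Identity (2) holds for Hermitian $A$ by diagonalising, and then in general because both sides are holomorphic. Identity (3) is the scalar formula $\mathbb E[x^k\bar x^l]=k!\,\mathbf 1_{k=l}$, applied to each entry.

## 4. Proof of Theorem 1

Let $z=(z_1,\dots,z_N)$ be the eigenvalues of $P$. Write $P=X_1Q$, where $Q=X_2\cdots X_n$ (so $Q=I$ if $n=1$).

### Step 1. The density $p$ in terms of Gram–Schmidt lengths

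For an invertible matrix $A$, let $r_i(A)$ be the distance from its $i$-th column to the span of the earlier columns. These are the diagonal entries of $T$ in the Gram–Schmidt factorisation $A=UT$, with $U$ unitary and $T$ upper triangular. Put
$$a_i=\omega_i\,r_i(P),$$
where the $\omega_i$ are uniform on the unit circle, independent of each other and of everything else.

For a Ginibre matrix $X$, given the earlier columns, $r_i(X)$ is the length of a standard Gaussian vector in $\mathbb C^{\delta_i+1}$. So the $r_i(X)^2$ are independent $\mathrm{Gamma}(\delta_i+1)$ variables, and $\omega_ir_i(X)$ has density $|x|^{2\delta_i}e^{-|x|^2}/(\pi\,\delta_i!)$.

If $Q=UT$, then $r_i(P)=r_i(X_1U)\,r_i(Q)$, and $X_1U$ is a Ginibre matrix independent of $Q$. By induction on $n$, the $a_i$ are independent, and $a_i$ is distributed as a product of $n$ independent variables with the density just found. The factor $|x|^{2\delta_i}$ is multiplicative, so $a_i$ has density $|x|^{2\delta_i}w(x)/h_{\delta_i}$. Therefore
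$$\int F\,p=\mathbb E[J(a)F(a)],\qquad\text{where}\quad J(a)=\frac{|\Delta(a)|^2}{N!\,|a^\delta|^2}.$$
We must show that, for all bounded continuous symmetric $F$,
$$\mathbb E\,F(z)=\mathbb E[J(a)F(a)].\tag{4}$$

### Step 2. Equation (4) holds for $F=s_\lambda\overline{s_\mu}$

We show that both sides equal $c_\lambda\mathbf 1_{\lambda=\mu}$, where
$$c_\lambda=\mathbb E|a^\lambda|^2=\prod_i h_{\lambda_i+\delta_i}/h_{\delta_i}.$$

*The right side* is $\int s_\lambda\overline{s_\mu}\,p$. The polynomial $\Delta s_\lambda$ is a signed sum of the $N!$ monomials whose exponents are the permutations of $\lambda+\delta$. Each has squared norm $\prod_i h_{\lambda_i+\delta_i}$ for the weight $\prod_i w(z_i)$. Distinct monomials are orthogonal because $w$ is radial. This gives the claim.

*The left side* is the Hermitian matrix $M_{\lambda\mu}=\mathbb E\big[s_\lambda(P)\overline{s_\mu(P)}\big]$. Let $Y=\operatorname{diag}(y_1,\dots,y_N)$, and let $G$ be one more independent Ginibre matrix. Use (1), and then (2) for each column of $G$. For fixed $P$ and small $y$,
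$$\sum_\mu\overline{s_\mu(P)}\,s_\mu(y)=\prod_j\det(I-y_jP^*)^{-1}=\mathbb E_G\,e^{\operatorname{tr}(P^*GYG^*)}.\tag{5}$$
Read (5) as an identity of formal power series in $y$, with expectations taken coefficientwise. Each coefficient is a polynomial in Gaussian variables, so Fubini's theorem applies.

Multiply (5) by $s_\lambda(X_1Q)$ and take expectations, first over $X_1$. The exponent equals $\operatorname{tr}(X_1^*\cdot GYG^*Q^*)$, so (3) replaces $X_1$ by $GYG^*Q^*$. This produces
$$s_\lambda(GYG^*Q^*Q)=s_\lambda\big(Y(QG)^*(QG)\big).$$
Since $QG$ has the same law as $P$, we obtain
$$\boxed{\ \sum_\mu M_{\lambda\mu}\,s_\mu(y)=\mathbb E\,s_\lambda(YP^*P).\ }\tag{6}$$

Now read off the leading term in $y$. The leading term of $e_k(YP^*P)$ is the top left $k\times k$ minor, which equals $|a_1\cdots a_k|^2\,y_1\cdots y_k$. So $\varepsilon_\nu(YP^*P)$ has leading term $|a^\nu|^2y^\nu$ for every $\nu$. Hence $s_\lambda(YP^*P)$ has leading term $|a^\lambda|^2y^\lambda$.

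The right side of (6) is therefore a polynomial with leading term $c_\lambda y^\lambda$. This means that $M_{\lambda\lambda}=c_\lambda$ and that $M_{\lambda\mu}=0$ for $\mu>\lambda$. Since $M$ is Hermitian, $M_{\lambda\mu}=0$ for $\mu<\lambda$ as well.

### Step 3. From moments to the law

Let $S=\prod_j\|X_j\|_{\mathrm{HS}}$, the product of the Hilbert–Schmidt norms. The length and direction of a standard Gaussian vector are independent, so $P/S$ is independent of $S$. Also $\|P/S\|\le1$. Hence $\tilde z=z/S$ and $\tilde a=a/S$ are independent of $S$ and lie in the closed unit polydisc. The function $J$ is homogeneous of degree zero, so $J(a)=J(\tilde a)$.

For $F=s_\lambda\overline{s_\mu}$, cancel the factor $\mathbb E\,S^{|\lambda|+|\mu|}\in(0,\infty)$ from both sides of (4). This gives
$$\mathbb E\,F(\tilde z)=\mathbb E[J(\tilde a)F(\tilde a)].\tag{7}$$
These $F$ span the algebra generated by $1$, the $e_k$ and the $\bar e_k$, which separates unordered $N$-tuples. By Stone–Weierstrass, it is uniformly dense in the continuous symmetric functions on the polydisc. We have $J\ge0$, and $\mathbb EJ(\tilde a)=1$ by the case $F=1$. So (7) extends to every continuous symmetric $F$.

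Given a bounded continuous symmetric $F$ on $\mathbb C^N$, apply (7) to $F(s\,\cdot)$ and integrate $s$ against the law of $S$. This proves (4), so $z$ has density $p$.

### The correlation functions

This part is standard. Multiplying the Vandermonde matrix by its adjoint gives $N!\,p=\det[K_N(z_i,z_j)]_{i,j\le N}$. The functions $z^m\sqrt{w/h_m}$ are orthonormal, so $K_N$ is the kernel of a projection of rank $N$. Expansion along the last row and column then gives
$$\int\det[K_N(z_i,z_j)]_{i,j\le k+1}\,d^2z_{k+1}=(N-k)\det[K_N(z_i,z_j)]_{i,j\le k}.$$
Hence $R_k=\frac{N!}{(N-k)!}\int p\;d^2z_{k+1}\cdots d^2z_N=\det[K_N(z_i,z_j)]_{i,j\le k}$. ∎

## 5. Proof of Theorem 2

Part (a) holds because $\sum_{m\ge0}x^m/m!^n={}_0F_{n-1}(-;1,\dots,1;x)$ is entire. The other parts all follow from formula (10) below, for which we estimate the weight and the summands of $K_N$.

**The weight.** Put $\tau=|z|^{2/n}$. The logarithm of an exponential variable has density $e^{u-e^u}$. Convolving $n$ copies gives
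$$w(z)=\pi^{n-1}e^{-n\tau}\int_{u_1+\dots+u_n=0}e^{-\tau\sum_j\psi(u_j)}\,du_1\cdots du_{n-1},\qquad\psi(u)=e^u-1-u,$$
where the integral is $1$ if $n=1$. Substitute $u_j=v_j/\sqrt\tau$. The quantity
$$\tau\psi(v/\sqrt\tau)=v^2\int_0^1(1-s)e^{sv/\sqrt\tau}\,ds$$
tends to $v^2/2$, and for $\tau\ge1$ it is at least $\psi(-|v|)\ge|v|-1$. The form $\sum_{j\le n}v_j^2$ has determinant $n$ in the variables $v_1,\dots,v_{n-1}$. By dominated convergence,
$$w(z)\sim\pi^{n-1}n^{-1/2}(2\pi/\tau)^{(n-1)/2}e^{-n\tau}\qquad(\tau\to\infty).\tag{8}$$

**The summands.** Let $q_t(m)=\sqrt{2\pi t}\,e^{-t}t^m/m!$, with $q_t(m)=0$ for $m<0$, and let
$$f_t(x)=q_t\big(\lfloor t+x\sqrt{t/n}\rfloor\big).$$
By Stirling's formula, $f_t(x)\to e^{-x^2/(2n)}$ pointwise as $t\to\infty$. Both functions are nonnegative with integral $\sqrt{2\pi n}$, so by Scheffé's lemma the convergence holds in $L^1$. Moreover $\sup f_t=q_t(\lfloor t\rfloor)\to1$. Therefore
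$$f_t(x)^n\to e^{-x^2/2}\quad\text{in }L^1(\mathbb R).\tag{9}$$

**The kernel.** Let $|\xi|,|\eta|\to\infty$, with $\xi\bar\eta=\sigma^2e^{i\theta}$, $\sigma>0$ and $|\theta|\le\pi/n$. Put $t=\sigma^2/n$ and $b=(nN-\sigma^2)/\sigma$. Inserting (8) into the definition of $\widehat K_N$ gives
$$\widehat K_N(\xi,\eta)=\frac{1+o(1)}{\pi\sqrt{2\pi}}\;e^{-(|\xi|-|\eta|)^2/2}\;\frac n\sigma\sum_{m=0}^{N-1}q_t(m)^n e^{inm\theta}.$$
The function $f_t$ equals $q_t(m)$ on the interval of length $n/\sigma$ starting at $(nm-\sigma^2)/\sigma$. So we have the exact identity
$$\frac n\sigma\sum_{m=0}^{N-1}q_t(m)^ne^{inm\theta}=\kappa\, e^{i\sigma^2\theta}\int_{-\infty}^b f_t(x)^ne^{i\sigma\theta x}\,dx,\qquad\kappa=\Big(\int_0^1e^{in\theta s}ds\Big)^{-1}.$$
Here $|\kappa|\le\pi/2$, and $\kappa\to1$ as $\theta\to0$. By (9), uniformly in $N$ and $\theta$,
$$\widehat K_N(\xi,\eta)=\frac\kappa\pi\,e^{-(|\xi|-|\eta|)^2/2+i\sigma^2\theta}\int_{-\infty}^b e^{-x^2/2+i\sigma\theta x}\frac{dx}{\sqrt{2\pi}}+o(1).\tag{10}$$
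We will also use
$$|\xi-\eta|^2=(|\xi|-|\eta|)^2+4\sigma^2\sin^2(\theta/2).\tag{11}$$

**(b)** Take $\theta\in[-\pi,\pi]$. Since $\xi-\eta$ is bounded, (11) shows that $\sigma\theta$ is bounded. Thus $\theta\to0$, formula (10) applies, $\kappa\to1$, and
$$\xi\bar\eta=\sigma^2+i\sigma^2\theta-\tfrac12\sigma^2\theta^2+o(1).$$
The integral in (10) equals $e^{-\sigma^2\theta^2/2}\cdot\frac12\operatorname{erfc}\big((i\sigma\theta-b)/\sqrt2\big)$. The factors in front of $\frac12\operatorname{erfc}$ therefore combine to $(1+o(1))\mathcal K(\xi,\eta)$. Also $i\sigma\theta-b=(\xi\bar\eta-nN)/\sigma+o(1)$. Since $|\mathcal K|\le1/\pi$, and erfc is bounded and Lipschitz on horizontal strips, (b) follows.

**(c)** Here $b\ge\sqrt{nN}-\sigma\to\infty$. Passing to subsequences, we may assume that $\xi-\eta$ either stays bounded or tends to infinity. In the first case, (b) applies and the factor $\frac12\operatorname{erfc}$ tends to $1$. In the second case, $|\mathcal K|=\pi^{-1}e^{-|\xi-\eta|^2/2}\to0$. The integral in (10) is $e^{-\sigma^2\theta^2/2}+o(1)$, so (11) gives $|\widehat K_N|\le\frac12e^{-|\xi-\eta|^2/2}+o(1)\to0$ as well.

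**(d)** Apply (b) with $\xi=e^{i\phi}(L+u)$ and $\eta=e^{i\phi}(L+v)$, where $L=\sqrt{nN}$. The argument of erfc tends to $(u+\bar v)/\sqrt2$. Also
$$\mathcal K(\xi,\eta)=e^{iL\operatorname{Im}u}\,\mathcal K(u,v)\,e^{-iL\operatorname{Im}v},$$
and these phases cancel in the determinant.

**(e)** Take $\xi=\eta$ in (b), and use $|\xi|=\sqrt n\,|z|^{1/n}$ and $\widehat K_N(\xi,\xi)=n|z|^{2-2/n}R_1(z)$. This is the first formula. The two limits follow because $|z|^{2/n}$ equals $N|\zeta|^{2/n}$ in the first case and $N+2x\sqrt{N/n}+O(1)$ in the second. ∎
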